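\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\re}{\operatorname{Re}}

\title{A generalized Calder\'on formula for open surfaces\\ in three-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scattering by smooth open surfaces in three-dimensional space. For open arcs in the plane, Lintner and Bruno proved that the product $N_\omega S_\omega$ of the weighted hypersingular and single-layer operators is a compact perturbation of an invertible, frequency-independent operator. We prove such a formula, $N_\omega S_\omega=J+K$, for smooth oriented open surfaces of arbitrary shape and topology. It holds in a scale of edge-adapted Sobolev spaces $\HH^s$ for all $s>-\frac12$, and this range is sharp. The operator $J$ is explicit, both factors $S_\omega$ and $N_\omega$ are bicontinuous, and their product satisfies a G\aa rding inequality. We also determine the essential spectrum of $N_\omega S_\omega$, which does not depend on the surface, the weight or the frequency. It consists of a closed disc, which shrinks to $-\frac14$ as $s\to\infty$, and of a sequence $-\frac{\pi}{8},-\frac{3\pi}{32},-\frac{45\pi}{512},\dots$ that has no counterpart in the essential spectrum for arcs. The proof has three ingredients: 1)~A Toeplitz structure of weighted potentials in a Laguerre basis; 2)~A factorization of $N_\omega$ through $S_\omega$; and 3)~The spectral analysis of a triangular matrix of Ces\`aro type.
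\end{abstract}

\section{Introduction}

Diffraction by a thin screen is among the oldest problems of wave theory, and it remains a basic model for antennas, apertures and cracks. Its boundary integral formulations are of the first kind, and their solutions are singular at the edge. On a smooth closed surface, first-kind equations can be converted into second-kind ones by means of the Calder\'on formula $\mathbf N\mathbf S=-\frac14I+\text{compact}$ for the hypersingular and single-layer operators. On an open surface this remedy fails, since $\mathbf S$ does not map into the domain of $\mathbf N$.

Lintner and Bruno~\cite{LB} overcame this difficulty for open arcs in the plane. With a weight $\omega$ that behaves like the square root of the distance to the endpoints, they studied the operators $S_\omega=\mathbf S\,\omega^{-1}$ and $N_\omega=\mathbf N\,\omega$ in the Sobolev spaces $H^s_e(2\pi)$, $s>0$, that arise from a cosine change of variables. Their main theorem states that both operators are bicontinuous in this scale, and that $N_\omega S_\omega$ is a compact perturbation of a bicontinuous, frequency-independent operator whose point spectrum they compute. The same product is an effective basis for numerical solvers in three dimensions~\cite{BL3}, but there the evidence for its second-kind character is computational. The proof in~\cite{LB} is one-dimensional: it reduces every arc to a segment, on which Chebyshev polynomials diagonalize the logarithmic kernel.

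In this paper we prove the formula for general smooth open surfaces in $\R^3$, and we describe the spectrum of $N_\omega S_\omega$ itself up to isolated eigenvalues. To our knowledge neither result was previously available. The spectrum differs from the one suggested by the planar case. Densities that oscillate rapidly along the edge, and concentrate near it, produce points of essential spectrum that stay away from $-\frac14$ however much smoothness is imposed.

The planar theory has been developed further since~\cite{LB}. Alouges and Averseng~\cite{AA1} and Averseng~\cite{Av} constructed a pseudodifferential calculus and square-root preconditioners on arcs. Kong, Pinto and Yin~\cite{KPY} treat thermoelastic arcs, and they state the spectral result of~\cite{LB} in the range $s>-\frac12$. Our proof covers arcs as well. For arcs it adds the sharpness of that range, a G\aa rding inequality, and the Fredholm index of $N_\omega S_\omega-\lambda$.

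In three dimensions, explicit results are available for the flat disc. Hiptmair, Jerez-Hanckes and Urz\'ua-Torres~\cite{HJU} obtained closed-form inverses of the Laplace operators $\mathbf S$ and $\mathbf N$ on the disc. Such inverses, which have modified kernels, can be transplanted to other shapes as preconditioners~\cite{GSU}. Alouges and Averseng~\cite{AA2} precondition the equations on the disc by square roots of differential operators. For general screens, unique solvability is due to Stephan~\cite{St}, and edge regularity is described by Costabel, Dauge and Duduchava~\cite{CDD} and by the $\mu$-transmission theory of H\"ormander and Grubb~\cite{Gr}. These results show that $S_\omega$ and $N_\omega$ are bijections of $C^\infty(\Gamma)$. At finite regularity they place densities and data in different families of spaces, and so they do not directly describe the product.

Several of our tools are borrowed. The strategy of comparison with a triangular model operator, the role of the Ces\`aro operator~\cite{BHS}, and the disc $\Lambda_s$ below all come from~\cite{LB}. Laguerre functions and the Cayley transform are classical in the study of the transmission condition~\cite{BdM}; we use them with a half-integer parameter. The importance of the parity of symbols at an edge is known from~\cite{CDD,Gr}. Sobolev scales generated by degenerate elliptic operators have been used on arcs~\cite{AA1,Av} and on discs~\cite{AA2,Mo}.

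The main result, Theorem~\ref{main}, is stated in Section~\ref{sec2}. Section~\ref{sec3} analyzes a model straight edge and the operator $J$ derived from it. Section~\ref{sec4} establishes the mapping properties of $S_\omega$ and $N_\omega$ on a general surface, and Section~\ref{sec5} completes the proof. Two appendices verify standard facts concerning edge coordinates and the symbol of $\mathbf S$.

\section{Preliminaries}\label{sec2}

Let $d\in\{2,3\}$, and let $\Gamma_c$ be the smooth boundary of a bounded open set in $\R^d$, with unit normal $\mathbf n$. The screen $\Gamma\subset\Gamma_c$ is a smooth compact $(d-1)$-dimensional manifold with boundary, each component of which has non-empty boundary. Here ``smooth'' means $C^\infty$, up to the boundary where there is one. The wavenumber satisfies $k>0$; for $d=3$ we also allow $k=0$.

\subsection{Background}

Let $G_k$ be the outgoing fundamental solution of $-\Delta-k^2$. It equals $e^{ik|\mathbf r-\mathbf r'|}/(4\pi|\mathbf r-\mathbf r'|)$ for $d=3$, and $\frac i4H^1_0(k|\mathbf r-\mathbf r'|)$ for $d=2$. The single-layer and hypersingular operators on $\Gamma_c$ are
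\[
\mathbf S[\mu](\mathbf r)=\int_{\Gamma_c}G_k(\mathbf r,\mathbf r')\mu(\mathbf r')\,dS',\qquad
\mathbf N[\nu](\mathbf r)=\frac{\partial}{\partial\mathbf n_{\mathbf r}}\int_{\Gamma_c}\frac{\partial G_k(\mathbf r,\mathbf r')}{\partial\mathbf n_{\mathbf r'}}\nu(\mathbf r')\,dS'.
\]
Let $V_i$ be the components of $\mathbf n\times\nabla$ if $d=3$, and the single arclength derivative if $d=2$. These vector fields are tangential, and $\sum_iV_i^2$ is the Laplace--Beltrami operator $\Delta_\Gamma$. Maue's formula~\cite{Ne} reads
\begin{equation}\label{maue}
\mathbf N=\sum_iV_i\,\mathbf S\,V_i+k^2\sum_in_i\,\mathbf S\,n_i .
\end{equation}

Let $\tilde H^s(\Gamma)$ be the space of elements of $H^s(\Gamma_c)$ supported in $\Gamma$. The Dirichlet and Neumann screen problems reduce to the equations $\mathbf S\mu=f$ and $\mathbf N\nu=g$ in the interior of $\Gamma$, for $\mu\in\tilde H^{-1/2}(\Gamma)$ and $\nu\in\tilde H^{1/2}(\Gamma)$. From the classical theory~\cite{St} we need only uniqueness in these spaces:
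\begin{equation}\label{unique}
(\mathbf S\mu)|_\Gamma=0\ \Rightarrow\ \mu=0,\qquad(\mathbf N\nu)|_\Gamma=0\ \Rightarrow\ \nu=0 .
\end{equation}
The usual argument applies whatever the topology of $\Gamma$. By Green's identity and, for $k>0$, Rellich's lemma, the corresponding potential vanishes in the connected set $\R^d\setminus\Gamma$. The jump relations then give~\eqref{unique}.

An operator is \emph{bicontinuous} if it is bounded and has a bounded inverse. The \emph{essential spectrum} of $T$ is the set of $\lambda$ for which $T-\lambda$ is not Fredholm. We write $T\equiv T'$ if $T-T'$ is compact, and we use $\asymp$ for two-sided bounds with positive constants.

\subsection{Generalized Calder\'on formula}

Let $\rho\in C^\infty(\Gamma_c)$ be positive in the interior of $\Gamma$, and let it vanish on $\partial\Gamma$ with non-zero gradient. Put $\omega=\sqrt\rho$ on $\Gamma$. For $u\in C^\infty(\Gamma)$, with densities extended by zero, define
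\[
S_\omega u=\mathbf S[u/\omega]\big|_\Gamma,\qquad N_\omega u=\mathbf N[\omega u]\big|_\Gamma .
\]

For $d=3$, let $Y$ be a disjoint union of circles $\R/2\pi\mathbb Z$, one for each component of $\partial\Gamma$. For $d=2$, let $Y=\partial\Gamma$. In that case $y$-derivatives are to be omitted, and the Fourier index $j$ below takes only the value $0$. Integrals over each component of $Y$ are normalized to have total mass one.

\begin{lemma}\label{coord}
A neighborhood of $\partial\Gamma$ in $\Gamma_c$ has smooth coordinates $(x,y)\in(-\delta,\delta)\times Y$ in which $\Gamma$ is given by $x\ge0$, and in which the metric equals $c^2(dx^2+dy^2)$ for $x\geq0$, with $c$ smooth and positive.
\end{lemma}

The proof is given in Appendix~\ref{appA}. We call $[0,\delta)\times Y$ the \emph{collar}, and we view it as a subset both of $\Gamma$ and of the half-cylinder $\CC=[0,\infty)\times Y$. In the collar $\omega=\beta\sqrt x$, with $\beta$ smooth and positive. We fix smooth cutoffs $\chi_0,\chi,\chi_1$, which are functions of $x$ with values in $[0,1]$ and compact support in the collar. We require that $\chi_0=1$ near the edge, $\chi=1$ near $\operatorname{supp}\chi_0$, and $\chi_1=1$ near $\operatorname{supp}\chi$.

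Set
\[
g_n=\frac{\sqrt\pi}{4^n}\binom{2n}{n},\qquad w_n=\Big(n+\frac12\Big)g_n^2,\qquad\eta_j=\sqrt{1+j^2}\qquad(n\ge0,\ j\in\mathbb Z).
\]
On each component of $\CC$, consider the Laguerre--Fourier functions
\[
e_{jn}(x,y)=e^{-\eta_jx}L_n^{(-1/2)}(2\eta_jx)\,e^{ijy}.
\]
They form an orthogonal basis of $L^2(\CC,x^{-1/2}dx\,dy)$, whose scalar product we denote by $(\cdot,\cdot)_0$, and $\|e_{jn}\|_0^2=g_n/\sqrt{2\eta_j}$. Laguerre's differential equation gives
\begin{equation}\label{L}
\LL e_{jn}=\ell_{jn}e_{jn},\qquad\LL=-x\partial_x^2-\tfrac12\partial_x+x(1-\partial_y^2),\qquad\ell_{jn}=\eta_j\big(2n+\tfrac12\big).
\end{equation}

\begin{definition}
Let $s\in\R$. The space $\HH^s(\CC)$ is the completion of the span of the $e_{jn}$ in the norm $\|u\|_s=\|\LL^{s/2}u\|_0$. The space $\HH^s(\Gamma)$ is the completion of $C^\infty(\Gamma)$ in the norm
\[
\|u\|_{\HH^s(\Gamma)}^2=\|\chi u\|_s^2+\|(1-\chi)u\|_{H^s(\Gamma_c)}^2 .
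\]
\end{definition}

In particular, $\HH^0(\Gamma)=L^2(\Gamma,dS/\omega)$. The spaces $\HH^s(\Gamma)$ do not depend on the choices made, and for an arc they are the spaces $H^s_e(2\pi)$ of~\cite{LB}; see Remark~\ref{intrinsic}.

The principal part of our formula is the operator $J$ defined by
\begin{equation}\label{Jdef}
J=-\frac14(1-\chi^2)+\chi J_0\chi,\qquad
J_0e_{jn}=-\frac{w_n}{4}\,e_{jn}-\frac{g_n^2}{8}\sum_{m<n}e_{jm}.
\end{equation}
For $s>-\frac12$, let $\Lambda_s\subset\mathbb C$ be the open disc having the interval $\big(-\frac14-\frac1{4s+2},-\frac14\big)$ as a diameter, and let
\[
\Lambda_{\rm edge}=\Big\{-\frac{w_n}4:n\ge0\Big\},\qquad
\Sigma_s=\begin{cases}\overline{\Lambda}_s,&d=2,\\ \overline{\Lambda}_s\cup\Lambda_{\rm edge},&d=3.\end{cases}
\]
The elements $-\frac\pi8,-\frac{3\pi}{32},-\frac{45\pi}{512},\dots$ of $\Lambda_{\rm edge}$ increase to $-\frac14$. All but finitely many of them lie in $\Lambda_s$, so $\mathbb C\setminus\Sigma_s$ is open and connected.

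\begin{theorem}\label{main}
Let $s>-\frac12$.
\begin{itemize}
\item[(i)] The operators $S_\omega:\HH^s(\Gamma)\to\HH^{s+1}(\Gamma)$ and $N_\omega:\HH^{s+1}(\Gamma)\to\HH^s(\Gamma)$ are bicontinuous.
\item[(ii)] The operator $J$, which is independent of $k$ and $\omega$, is bicontinuous on $\HH^s(\Gamma)$, and
\begin{equation}\label{calderon}
N_\omega S_\omega=J+K
\end{equation}
with $K$ compact on $\HH^s(\Gamma)$.
\item[(iii)] For $d=3$, the essential spectrum of $N_\omega S_\omega$ on $\HH^s(\Gamma)$ is $\overline\Lambda_s\cup\Lambda_{\rm edge}$. For $d=2$ it is the circle $\partial\Lambda_s$, and for $\lambda\in\Lambda_s$ the index of $N_\omega S_\omega-\lambda$ equals the number of endpoints of $\Gamma$. In both cases the spectrum consists of $\Sigma_s$ and of isolated eigenvalues of finite algebraic multiplicity outside $\Sigma_s$, whose eigenfunctions belong to $C^\infty(\Gamma)$.
\item[(iv)] There is a compact operator $K'$ on $L^2(\Gamma,dS/\omega)$ such that, for all $u$ in that space,
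\[
-\re\int_\Gamma(N_\omega S_\omega-K')[u]\,\bar u\,\frac{dS}\omega\ \ge\ \frac\pi{16}\int_\Gamma|u|^2\frac{dS}\omega .
\]
\end{itemize}
The range of $s$ is sharp: for $s\le-\frac12$, the operator $N_\omega S_\omega$ has no bounded extension to $\HH^s(\Gamma)$.
\end{theorem}

The equations $N_\omega S_\omega\varphi=N_\omega f$ and $N_\omega S_\omega\varphi=g$, used in~\cite{BL3} for the Dirichlet and Neumann problems, are therefore uniquely solvable equations of the second kind in the sense of~\cite{LB}. We make no claim about the behavior of the isolated eigenvalues as $k\to\infty$.

\begin{remark}
The unit disc, with $k=0$ and $\omega=\sqrt{1-r^2}$, provides an independent check on $\Lambda_{\rm edge}$. By the formulas of Wolfe and Krenk recalled in~\cite{HJU}, for each $j$ the operators $S_\omega$ and $N_\omega$ are triangular on the functions $r^{|j|+2n}e^{ij\theta}$, $n\geq 0$. With $m=n+|j|$, their diagonal entries are $\frac14g_ng_m$ and $-(n+\frac12)(m+\frac12)g_ng_m$. The product thus has the eigenvalues $-\frac14w_nw_{n+|j|}$, which tend to $-\frac14w_n$ as $|j|\to\infty$. This remark is not used below.
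\end{remark}

\section{Straight edge: operators $J_0$ and $J$}\label{sec3}

We first record some elementary facts. Put $\alpha_n=(n+\frac14)g_n^2$. From $g_{n+1}/g_n=(n+\frac12)/(n+1)$ we find
\[
\frac{w_{n+1}}{w_n}=1-\frac1{4(n+1)^2},\qquad\frac{\alpha_{n+1}}{\alpha_n}=1+\frac1{4(4n+1)(n+1)^2}.
\]
Thus $g_n$ and $w_n$ are strictly decreasing and $\alpha_n$ is increasing. Since $ng_n^2\to1$ by Wallis' formula,
\begin{equation}\label{asym}
\frac\pi4\le\alpha_n<1,\quad\alpha_n=1+O(n^{-2}),\quad g_n^2=\frac1n+O(n^{-2}),\quad w_n=1+O(n^{-1}).
\end{equation}

\subsection{Preliminary properties of the spaces $\HH^s$}

The spaces $\HH^s(\CC)$ are weighted sequence spaces. They form an exact interpolation scale, and $\HH^{-s}(\CC)$ is dual to $\HH^s(\CC)$. The embeddings between them are compact, because only finitely many $\ell_{jn}$ lie below any given bound. Let $\mathcal S$ be the space of smooth functions on $\CC$ that decrease rapidly together with all derivatives.

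\begin{lemma}\label{mult}
We have $\bigcap_s\HH^s(\CC)=\mathcal S$, with the same topology. Let $s\in\R$, and let $a$ be a smooth function on $\CC$ such that $a(t^2,y)$ is bounded together with all its derivatives. Then:
\begin{itemize}
\item[(i)] Multiplication by $a$ is bounded on $\HH^s(\CC)$, with norm controlled by finitely many of these bounds.
\item[(ii)] If $a$ has compact support, then $ax\partial_x$ and $ax\partial_y$ are bounded from $\HH^{s+1}(\CC)$ to $\HH^s(\CC)$. If $a$ vanishes near $x=0$, then so is $a\partial_x$.
\item[(iii)] If $a$ has compact support in $\{x>0\}$, then multiplication by $a$ is bounded from $\HH^s(\CC)$ to $H^s(\R\times Y)$, and from $H^s(\R\times Y)$ to $\HH^s(\CC)$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $x=t^2$ identifies $\HH^0(\CC)$ with the functions in $L^2(\R_t\times Y)$ that are even in $t$, and it gives
\[
\LL=-\tfrac14\partial_t^2+t^2-(t\partial_y)^2 .
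\]
We use this expression to define $\|\cdot\|_s$ for functions of either parity. On the $j$-th Fourier mode, $\LL$ is a harmonic oscillator with eigenvalues $\eta_j(m+\frac12)$, $m\geq 0$. In its Hermite basis, $\partial_t$ and $\eta_jt$ couple only neighboring indices, with entries $O(\sqrt{\eta_j(m+1)})$. Hence each $X\in\{\partial_t,\ t,\ t\partial_y\}$ satisfies $\|Xu\|_s\le C\|u\|_{s+1}$. Conversely, $\|u\|_{s+1}=\|\LL u\|_{s-1}\le\sum_X\|X^2u\|_{s-1}$. Therefore
\begin{equation}\label{fields}
\|u\|_{s+1}\asymp\sum_X\|Xu\|_s .
\end{equation}
Also $\|\partial_yu\|_s\le2\|u\|_{s+2}$. It follows that $\bigcap_s\HH^s(\CC)$ is the space of even Schwartz functions of $(t,y)$. This space is $\mathcal S$, since $\partial_x=(2t)^{-1}\partial_t$ acts continuously on it.

The commutators $[X,a]$ are $\partial_ta$, $0$ and $(\partial_ya)t$. So (i) follows from~\eqref{fields} by induction for integers $s\ge0$, and then by duality and interpolation for all $s$. This argument does not require the multiplier to be even in $t$. Part (ii) therefore follows from
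\[
ax\partial_x=\tfrac12(at)\partial_t,\qquad ax\partial_y=(at)\,t\partial_y,\qquad a\partial_x=\frac a{2t}\,\partial_t .
\]
Finally, \eqref{fields} gives (iii) for integers $s\ge0$, since $\partial_t$ and $t\partial_y$ span all vector fields on $\{t\neq0\}$. Duality and interpolation give the remaining cases.
\end{proof}

Let $X^s=\HH^s(\CC)\oplus H^s(\Gamma_c)$, the second summand being normed by powers of $1-\Delta_\Gamma$. Define
\begin{equation}\label{retract}
Eu=\big(\chi u,\,(1-\chi)u\big),\qquad E'(v,w)=\chi_1v+(1-\chi_0)\,w|_\Gamma,\qquad\text{so that}\quad E'E=I .
\end{equation}

\begin{corollary}\label{spaces}
Let $s\in\R$.
\begin{itemize}
\item[(i)] Multiplication by $a\in C^\infty(\Gamma)$ is bounded on $\HH^s(\Gamma)$. If $a$ is supported in the collar (resp.\ in the interior of $\Gamma$), it is bounded in both directions between $\HH^s(\Gamma)$ and $\HH^s(\CC)$ (resp.\ $H^s(\Gamma_c)$).
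\item[(ii)] For every smooth vector field $V$ on $\Gamma$, the operator $\rho V:\HH^{s+1}(\Gamma)\to\HH^s(\Gamma)$ is bounded.
\item[(iii)] The maps $E$ and $E'$ are bounded between $\HH^s(\Gamma)$ and $X^s$. The spaces $\HH^s(\Gamma)$ form an interpolation scale with compact, dense embeddings and with intersection $C^\infty(\Gamma)$. The pairing $\int_\Gamma uv\,dS/\omega$ makes $\HH^{-s}(\Gamma)$ the dual of $\HH^s(\Gamma)$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{mult} on writing $u=\chi u+(1-\chi)u$. By (i), $E$ and $E'$ are bounded, so $E$ identifies $\HH^s(\Gamma)$ with the range of the projection $EE'$ in $X^s$. This gives the statements on the scale. The same splitting shows that the pairing is bounded. Testing with functions of the forms $\chi v$ and $(1-\chi)w$ shows that it recovers both norms up to constants, which proves the duality.
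\end{proof}

\begin{remark}\label{intrinsic}
Since $\sqrt x\,\partial_x=\frac12\partial_t$ and $\sqrt x\,\partial_y=t\partial_y$, equation~\eqref{fields} gives, for integers $m\ge0$,
\[
\|u\|_{\HH^m(\Gamma)}\asymp\sum_{l\le m}\ \sum_{i_1,\dots,i_l}\|(\omega V_{i_1})\cdots(\omega V_{i_l})u\|_{L^2(dS/\omega)} .
\]
By Corollary~\ref{spaces}(iii) these spaces determine the whole scale, which is therefore intrinsic. On an arc parametrized by $\cos\theta$, the right-hand side is equivalent to the $H^m$ norm in $\theta$. Hence $\HH^s(\Gamma)=H_e^s(2\pi)$ in that case.
\end{remark}

\subsection{The operator $S_0$ and related Fourier multipliers}

\begin{definition}\label{class}
For an integer $m$, a classical symbol $p\sim\sum_{l\le m}p_l$, with $p_l$ homogeneous of degree $l$ in the covector $\bxi$, is of class $\mathcal A^m$ if
\[
p_l(\cdot,-\bxi)=(-1)^{l+1}p_l(\cdot,\bxi)\qquad\text{for all }l .
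\]
\end{definition}

On $\R\times Y$ we write $\bxi=(\xi,j)$. For a symbol $p(\xi,j)$ independent of $(x,y)$ and for $u\in\mathcal S$, let
\[
T_pu=\big(p(-i\partial_x,-i\partial_y)[x_+^{-1/2}u]\big)\big|_{x>0},
\]
where $x_+^{-1/2}u$ vanishes for $x<0$. The model single-layer operator $S_0$ is the operator $T_p$ with $p=\frac12(1+\xi^2+j^2)^{-1/2}$, a symbol of class $\mathcal A^{-1}$.

\begin{lemma}\label{toeplitz}
If $p(\xi,j)$ is of class $\mathcal A^{-1}$, then $T_p:\HH^s(\CC)\to\HH^{s+1}(\CC)$ is bounded for every $s\in\R$. Its norm is controlled by finitely many seminorms of the homogeneous terms and remainders of $p$. Further,
\begin{equation}\label{S0}
S_0e_{jn}=\sigma_{jn}e_{jn},\qquad\sigma_{jn}=\frac{g_n}{\sqrt{8\eta_j}}=\frac12\sqrt{\frac{\alpha_n}{\ell_{jn}}},
\end{equation}
so that $S_0:\HH^s(\CC)\to\HH^{s+1}(\CC)$ is bicontinuous.
\end{lemma}

\begin{proof}
The operator $T_p$ preserves the index $j$. Put $\xi=\eta_j\tau$ and $z=(i\tau-1)/(i\tau+1)$. The standard Laplace transform of $x^{-1/2}L_n^{(-1/2)}$ gives
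\[
\int_0^\infty e^{-i\xi x}x^{-1/2}e^{-\eta_jx}L_n^{(-1/2)}(2\eta_jx)\,dx=\frac{g_n\,z^n}{\sqrt{\eta_j(1+i\tau)}} .
\]
The product of this function with $p$ lies in $L^1\cap L^2(d\xi)$. Hence $T_pe_{jn}$ is bounded and square integrable, so it lies in $\HH^0(\CC)$, and Parseval's identity applies. With $q=2p\,(1+\xi^2+j^2)^{1/2}$ we obtain
\[
(T_pe_{jn},e_{jm})_0=\frac{g_mg_n}{4\eta_j}\,\hat q_{n-m}(j),\qquad
\hat q_r(j)=\int_\R q(\eta_j\tau,j)\,z^r\frac{d\tau}{\pi(1+\tau^2)} .
\]
In the normalized basis, the matrix of $T_p$ is therefore
\begin{equation}\label{matrix}
\sqrt{\sigma_{jm}}\;\hat q_{n-m}(j)\;\sqrt{\sigma_{jn}} .
\end{equation}
The measure $d\tau/(\pi(1+\tau^2))$ is normalized arclength on the circle $|z|=1$, so the $\hat q_r(j)$ are Fourier coefficients. The case $q=1$ gives~\eqref{S0}.

We claim that $q(\eta_j\tau,j)$ is a smooth function on this circle, with bounds independent of $j$. Write $q=\vartheta\sum_{0\le l<M}q_{-l}+q^M$. Here $\vartheta$ is a cutoff that vanishes near $\bxi=0$ and equals one for $|\bxi|\ge1$, each $q_{-l}$ is homogeneous of degree $-l$, and $q^M$ has order $-M$. Since $1+|\bxi|^2=\eta_j^2(1+\tau^2)$, every symbol $b$ of order $-l\le0$ satisfies
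\begin{equation}\label{symb}
\big|\partial_\tau^r\,[b(\eta_j\tau,j)]\big|\le C_r(1+|\tau|)^{-l-r}\qquad\text{uniformly in }j .
\end{equation}
This proves the claim for $|\tau|\le2$. It remains to consider a neighborhood of $z=1$, which corresponds to $\tau=\pm\infty$.

The angular derivative on the circle is $\frac12(1+\tau^2)\partial_\tau$, up to sign. By~\eqref{symb}, the angular derivatives of $q^M$ of order $r<M$ are $O((1+|\tau|)^{r-M})$. So $q^M$ is of class $C^{M-1}$ on the circle, uniformly in $j$. Definition~\ref{class} implies $q_{-l}(-\bxi)=(-1)^lq_{-l}(\bxi)$. Hence, for \emph{both} signs of $\tau$,
\[
q_{-l}(\eta_j\tau,j)=(\eta_j\tau)^{-l}\,q_{-l}\Big(1,\frac j{\eta_j\tau}\Big).
\]
This is a smooth function of the local coordinate $1/\tau\in[-1,1]$, uniformly in $j$. Since $M$ is arbitrary, the claim follows.

Consequently $|\hat q_r(j)|\le C_M(1+|r|)^{-M}$ for every $M$. Multiply~\eqref{matrix} by $\ell_{jm}^{(s+1)/2}\ell_{jn}^{-s/2}$. Since $\sigma_{jn}\asymp\ell_{jn}^{-1/2}$, the resulting entries are bounded by
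\[
C\Big(\frac{m+1}{n+1}\Big)^{(2s+1)/4}|\hat q_{n-m}(j)|\le C'(1+|n-m|)^{-2}.
\]
Young's inequality gives the required bound on finite combinations of the $e_{jn}$. The bounded extension agrees with $T_p$ on $\mathcal S$, because the expansion of an element of $\mathcal S$ converges in $\mathcal S$.
\end{proof}

\begin{corollary}\label{energy}
For $u\in\mathcal S$ we have $\|x_+^{-1/2}u\|_{H^{-1/2}(\R\times Y)}\asymp\|u\|_{-1/2}$, and restriction to $x>0$ is bounded from $H^{1/2}(\R\times Y)$ to $\HH^{1/2}(\CC)$. For $u\in C^\infty(\Gamma)$,
\begin{equation}\label{link}
\|u/\omega\|_{H^{-1/2}(\Gamma_c)}\asymp\|u\|_{\HH^{-1/2}(\Gamma)},\qquad\|\omega u\|_{H^{1/2}(\Gamma_c)}\le C\|u\|_{\HH^{1/2}(\Gamma)} .
\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{S0}, $\frac12\|x_+^{-1/2}u\|^2_{H^{-1/2}}=(S_0u,u)_0\asymp\|u\|_{-1/2}^2$. Restriction is the adjoint of $u\mapsto x_+^{-1/2}u$. The first relation in~\eqref{link} follows by localization. For the second, apply the first and Corollary~\ref{spaces} to
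\[
\omega u=\frac{\rho u}\omega,\qquad V_i(\omega u)=\frac{\rho V_iu+\frac12uV_i\rho}{\omega}.
\]
The last identity holds for the extensions by zero, since $\omega u$ vanishes at the edge. Thus $\omega u$ and all $V_i(\omega u)$ are bounded in $H^{-1/2}(\Gamma_c)$ by $C\|u\|_{\HH^{1/2}(\Gamma)}$.
\end{proof}

\subsection{Boundedness of $J_0$ and link with the Ces\`aro operator}

For the rest of Section~\ref{sec3}, let $s>-\frac12$ and $\theta=(2s+1)/4>0$. Let $h^s$ be the space of sequences with norm
\[
\|u\|_{h^s}^2=\sum_{n\ge0}\big(2n+\tfrac12\big)^sg_n|u_n|^2\asymp\sum_{n\ge0}(n+1)^{2\theta-1}|u_n|^2 .
\]
For fixed $j$, the norm $\|\sum_nu_ne_{jn}\|_s$ is a constant multiple of $\|u\|_{h^s}$. Hence $-4J_0$ is unitarily equivalent to a direct sum of identical copies of the operator
\begin{equation}\label{A}
(Au)_m=w_mu_m+\frac12\sum_{n>m}g_n^2u_n
\end{equation}
on $h^s$. There are infinitely many copies if $d=3$, and there is one per endpoint if $d=2$. By~\eqref{asym}, the sum in~\eqref{A} is a variant of the adjoint Ces\`aro operator of~\cite{BHS}. We control it by the following form of Hardy's inequality.

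\begin{lemma}\label{hardy}
Let $k_\kappa(m,n)=\big(\frac{n+1}{m+1}\big)^\kappa\frac1{n+1}$. The matrix $k_\kappa(m,n)\mathbf 1_{n\ge m}$ is bounded on $h^s$ if $\kappa<\theta$. The matrix $k_\kappa(m,n)\mathbf 1_{n\le m}$ is bounded on $h^s$ if $\kappa>\theta$.
\end{lemma}

\begin{proof}
Conjugation by the weights $(n+1)^{\theta-1/2}$ transfers the problem to $\ell^2$. In both cases the resulting matrix is dominated by the symmetric matrix
\[
\Big(\frac{\min(m,n)+1}{\max(m,n)+1}\Big)^{|\kappa-\theta|}\frac1{\sqrt{(m+1)(n+1)}} .
\]
Schur's test applies to this matrix with the sequence $(n+1)^{-1/2}$.
\end{proof}

\begin{lemma}\label{J0bounded}
The operator $J_0$ is bounded on $\HH^s(\CC)$. The differential operator
\[
D_0=\partial_x\,x\,\partial_x+x(\partial_y^2-1)=-\LL+\tfrac12\partial_x
\]
is bounded from $\HH^{s+2}(\CC)$ to $\HH^s(\CC)$, and $J_0=D_0S_0^2$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{asym} and Lemma~\ref{hardy} with $\kappa=0$. The identity $(L_n^{(-1/2)})'=-\sum_{m<n}L_m^{(-1/2)}$ gives $\partial_xe_{jn}=-\eta_j(e_{jn}+2\sum_{m<n}e_{jm})$. Together with~\eqref{L}, this yields
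\[
D_0e_{jn}=-\eta_j\Big((2n+1)e_{jn}+\sum_{m<n}e_{jm}\Big).
\]
Multiplying by $\sigma_{jn}^2=g_n^2/(8\eta_j)$, we recover~\eqref{Jdef}. Finally, $D_0=J_0S_0^{-2}$ is bounded by Lemma~\ref{toeplitz}.
\end{proof}

\subsection{Spectrum and coercivity of $J_0$}

\begin{lemma}\label{spectrum}
Let $\lambda\in\mathbb C$ and $\zeta=-4\lambda$.
\begin{itemize}
\item[(i)] If $\lambda\notin\overline\Lambda_s$, then $A-\zeta$ is Fredholm of index $0$ on $h^s$. It is invertible if, in addition, $\lambda\notin\Lambda_{\rm edge}$.
\item[(ii)] If $\lambda\in\Lambda_s$, then $A-\zeta$ is Fredholm of index $1$.
\item[(iii)] If $\lambda\in\Lambda_{\rm edge}$, then $\zeta$ is an eigenvalue of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (iii) holds because $A$ is upper triangular with diagonal $(w_n)$. In (i) and (ii) we have $\zeta\ne1$. Put $\kappa=\re\frac1{2(\zeta-1)}$. The conditions $\lambda\notin\overline\Lambda_s$ and $\lambda\in\Lambda_s$ are equivalent to $\kappa<\theta$ and $\kappa>\theta$, respectively.

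Assume first that $\zeta\neq w_n$ for all $n$, so that $\inf_n|\zeta-w_n|>0$. For $u\in h^s$, the series $U_m=\frac12\sum_{n\ge m}g_n^2u_n$ converges absolutely, since $\theta>0$. The equation $(A-\zeta)u=f$ implies
\begin{equation}\label{rec}
u_m=\frac{U_{m+1}-f_m}{\zeta-w_m},\qquad U_m=(1+\varepsilon_m)U_{m+1}-\varepsilon_mf_m,\qquad\varepsilon_m=\frac{g_m^2}{2(\zeta-w_m)} .
\end{equation}
Conversely, let $f\in h^s$, let $U\in h^s$ solve the recurrence in~\eqref{rec}, and define $u\in h^s$ by the first formula. Then $U_m-U_{m+1}=\frac12g_m^2u_m$, so $U_m$ has a limit. This limit is zero, because $U\in h^s$ and $\theta>0$. Hence $(A-\zeta)u=f$.

By~\eqref{asym}, $\varepsilon_m=\frac1{2(\zeta-1)m}+O(m^{-2})$. Choose $M$ such that $|\varepsilon_m|\le\frac12$ for $m\ge M$, and let $\Pi(m,n)=\prod_{m\le l<n}(1+\varepsilon_l)$. Taking logarithms gives
\begin{equation}\label{prod}
|\Pi(m,n)|\asymp\Big(\frac{n+1}{m+1}\Big)^\kappa\qquad(M\le m\le n),
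\end{equation}
and the upper bound holds for all $0\le m\le n$.

Let $\kappa<\theta$. Being triangular with non-zero diagonal, $A-\zeta$ is a bijection of the finitely supported sequences. For such sequences~\eqref{rec} gives
\[
U_m=-\sum_{n\ge m}\Pi(m,n)\,\varepsilon_nf_n .
\]
By~\eqref{prod} and Lemma~\ref{hardy}, $\|u\|_{h^s}\le C\|f\|_{h^s}$. By density, $A-\zeta$ is invertible.

Let $\kappa>\theta$ and $f\in h^s$. Each value of $U_M$ determines exactly one solution of the recurrence, and for $m\ge M$ it is given by
\[
U_m=\frac{U_M}{\Pi(M,m)}+\sum_{M\le n<m}\frac{\varepsilon_nf_n}{\Pi(n,m)} .
\]
The first term is $O((m+1)^{-\kappa})$, so it lies in $h^s$. The second lies in $h^s$ by~\eqref{prod} and Lemma~\ref{hardy}. Thus $A-\zeta$ is surjective and has a one-dimensional kernel.

Finally, if $\zeta=w_n$ for some (necessarily unique) $n$, replace that diagonal entry by any other number. The preceding argument applies to the modified operator, and a rank-one change does not affect the index.
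\end{proof}

\begin{lemma}\label{coercive}
For all $u\in\HH^0(\CC)$ we have $-\re(J_0u,u)_0\ge\frac\pi{16}\|u\|_0^2$.
\end{lemma}

\begin{proof}
It suffices to show that $\re(Au,u)_{h^0}\ge\frac\pi4\|u\|^2_{h^0}$ for finitely supported sequences. Put $v_n=g_n^2u_n$. Since $w_n-\frac14g_n^2=\alpha_n$,
\[
\re(Au,u)_{h^0}=\sum_nw_ng_n|u_n|^2+\frac12\re\sum_{m<n}\frac{\bar v_mv_n}{g_m}
=\sum_n\alpha_ng_n|u_n|^2+\frac14\sum_{m,n}\frac{\bar v_mv_n}{g_{\min(m,n)}} .
\]
With the convention $g_{-1}^{-1}=0$, the last double sum equals
\[
\sum_{l\ge0}\big(g_l^{-1}-g_{l-1}^{-1}\big)\Big|\sum_{n\ge l}v_n\Big|^2,
\]
which is non-negative because $g_l$ decreases. The result follows from $\alpha_n\ge\pi/4$.
\end{proof}

\subsection{The operator $J$}

To transfer these results to $\Gamma$, we show that $B=J_0+\frac14I$ is concentrated at the edge.

\begin{lemma}\label{conc}
The operator $(1-\chi^2)B$ is compact on $\HH^s(\CC)$.
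\end{lemma}

\begin{proof}
Let $a=1-\chi^2$ and $W=4\LL S_0^2$, so that $We_{jn}=\alpha_ne_{jn}$. By Lemma~\ref{J0bounded},
\[
-4aB=\frac ax\cdot x(W-I)-2a\,\partial_xS_0^2 .
\]
By Lemmas~\ref{mult}(ii) and~\ref{toeplitz}, the last term is bounded from $\HH^s(\CC)$ to $\HH^{s+1}(\CC)$, and is thus compact on $\HH^s(\CC)$. The function $a/x$ is a bounded multiplier by Lemma~\ref{mult}(i). By the Laguerre three-term recurrence, multiplication by $x$ is tridiagonal in the normalized basis, with entries $O((n+1)/\eta_j)$. Since $\alpha_n-1=O((n+1)^{-2})$, the operator $x(W-I)$ is a sum of three weighted shifts with weights $O(1/\ell_{jn})$. It is therefore compact.
\end{proof}

\begin{theorem}\label{Jthm}
Let $s>-\frac12$, and consider $J$ as an operator on $\HH^s(\Gamma)$.
\begin{itemize}
\item[(i)] For $\lambda\notin\Sigma_s$, the operator $J-\lambda$ is Fredholm of index zero.
\item[(ii)] For $d=3$, the essential spectrum of $J$ is $\Sigma_s$. For $d=2$ it is $\partial\Lambda_s$, and for $\lambda\in\Lambda_s$ the index of $J-\lambda$ is the number of endpoints.
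\item[(iii)] There is a positive function $a\in C^\infty(\Gamma)$ such that $-\re(aJa^{-1}u,u)\ge\frac\pi{16}\|u\|^2$ in $L^2(\Gamma,dS/\omega)$.
\item[(iv)] The operator $J$ is bicontinuous.
\end{itemize}
\end{theorem}

\begin{proof}
Statements (i) and (ii) hold for $J_0$, by Lemma~\ref{spectrum}. Indeed, for $d=3$ the operator $J_0-\lambda$ is invertible outside $\Sigma_s$, and it has an infinite-dimensional kernel on the dense subset $\Lambda_s\cup\Lambda_{\rm edge}$ of $\Sigma_s$. For $d=2$ the indices of the copies add up, and the jump of the index forces $\partial\Lambda_s$ into the essential spectrum.

Consider the bounded maps $Q_1=\chi B:\HH^s(\CC)\to\HH^s(\Gamma)$ and $Q_2=\chi:\HH^s(\Gamma)\to\HH^s(\CC)$. By~\eqref{Jdef} and Lemma~\ref{conc},
\[
Q_1Q_2=J+\tfrac14I,\qquad Q_2Q_1=\chi^2B\equiv J_0+\tfrac14I .
\]
Let $\lambda'=\lambda+\frac14\neq0$. The operators $Q_2$ and $Q_1/\lambda'$ induce mutually inverse maps between the kernels of $Q_1Q_2-\lambda'$ and $Q_2Q_1-\lambda'$, and likewise between their algebraic cokernels. So $J-\lambda$ is Fredholm if and only if $J_0-\lambda$ is, and the indices agree. The point $-\frac14$ belongs to the essential spectrum of $J$ because that set is closed. This proves (i) and (ii).

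Choose a smooth $a>0$ such that $dm=a^2dS/\omega$ equals $x^{-1/2}dx\,dy$ on the support of $\chi$. By Lemma~\ref{coercive} and the inequality $\frac14>\frac\pi{16}$,
\[
-\re\int_\Gamma Ju\,\bar u\,dm=\frac14\int_\Gamma(1-\chi^2)|u|^2dm-\re(J_0\chi u,\chi u)_0\ge\frac\pi{16}\int_\Gamma|u|^2dm .
\]
Replacing $u$ by $u/a$ gives (iii). By the Lax--Milgram lemma, $J$ is invertible on $\HH^0(\Gamma)$. It is therefore injective on $\HH^s(\Gamma)$ if $s\ge0$, and it has dense range if $s<0$. Since $0\notin\Sigma_s$, part (iv) now follows from (i).
\end{proof}

\section{General Properties of the Operators $S_\omega$ and $N_\omega$}\label{sec4}

We also denote by $\mathcal A^m$ the set of classical pseudodifferential operators on $\Gamma_c$ whose local symbols satisfy Definition~\ref{class}. Differentiation in $\bxi$, and multiplication by a component of $\bxi$, change the degree of a homogeneous term by one and reverse its parity. The symbol calculus therefore shows that the definition is independent of coordinates. It also shows that composition on either side with a differential operator of order $r$ maps $\mathcal A^m$ into $\mathcal A^{m+r}$. An element of $\mathcal A^m$ with vanishing principal symbol belongs to $\mathcal A^{m-1}$.

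\begin{lemma}\label{symbol}
The operator $\mathbf S$ belongs to $\mathcal A^{-1}$ and has principal symbol $1/(2|\bxi|_\Gamma)$, where $|\cdot|_\Gamma$ is the length in the surface metric. The operator $\mathbf N$ belongs to $\mathcal A^1$ and has principal symbol $-|\bxi|_\Gamma/2$.
\end{lemma}

These facts are known~\cite{CDD,HW}; a verification is given in Appendix~\ref{appB}.

\subsection{The operator $S_\omega$}

\begin{lemma}\label{key}
Let $P\in\mathcal A^{-1}$, and put $P_\omega u=P[u/\omega]|_\Gamma$. For every $s\in\R$, the operator $P_\omega:\HH^s(\Gamma)\to\HH^{s+1}(\Gamma)$ is bounded. It is compact if the principal symbol of $P$ vanishes over $\Gamma$.
\end{lemma}

\begin{proof}
By Corollary~\ref{spaces}(iii), an integral operator whose kernel with respect to $dS/\omega$ is smooth on $\Gamma\times\Gamma$ maps each $\HH^s(\Gamma)$ continuously into $C^\infty(\Gamma)$. Such operators may be disregarded. They include the last two terms in
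\[
P_\omega=\chi_1P_\omega\chi+(1-\chi_0)P_\omega(1-\chi)+(1-\chi_1)P_\omega\chi+\chi_0P_\omega(1-\chi).
\]
The second term is a pseudodifferential operator supported in the interior of $\Gamma$. Its order is $-1$, and it is $-2$ if the principal symbol vanishes over $\Gamma$. Both assertions therefore hold for it.

Up to a smooth kernel, the first term acts separately on each component of the collar, where it has the form
\[
Tu=\chi_1\,p(x,y,-i\partial_x,-i\partial_y)\big[x_+^{-1/2}\beta^{-1}\chi u\big]\big|_{x>0}.
\]
Here $p$ is a symbol of class $\mathcal A^{-1}$, periodic in $y$ and compactly supported in $|x|<\delta$. To obtain $p$, sum asymptotically the homogeneous terms of the symbol of $P$, and cut off in $x$. These terms are globally defined in the coordinates $(x,y)$, since the charts differ only by translations in $y$.

Expand $p$ in a Fourier series in $(x,y)$:
\[
p=\sum_{\mathbf m}\phi_{\mathbf m}(x,y)\,p^{\mathbf m}(\xi,j),\qquad\phi_{\mathbf m}=e^{i(\pi m_1x/\delta+m_2y)} .
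\]
Each $p^{\mathbf m}$ is of class $\mathcal A^{-1}$. Integration by parts shows that the seminorms of its homogeneous terms and remainders decay faster than any power of $|\mathbf m|$. By Lemma~\ref{mult}(i), the norms of the multipliers $\chi_1\phi_{\mathbf m}$ grow at most polynomially. By Lemma~\ref{toeplitz}, the series
\[
T=\sum_{\mathbf m}\chi_1\phi_{\mathbf m}\,T_{p^{\mathbf m}}\,\beta^{-1}\chi
\]
therefore converges in the norm of operators from $\HH^s(\CC)$ to $\HH^{s+1}(\CC)$. This proves boundedness.

Now let the principal symbol vanish over $\Gamma$. Only the values of $p$ for $x\ge0$ enter $T$, so we may take $p$ to be of order $-2$. By Corollary~\ref{energy} and Rellich's embedding theorem, $T$ is then compact from $\HH^{-1/2}(\CC)$ to $\HH^{1/2}(\CC)$. Let $F_r$ be the finite-rank orthogonal projection onto the span of the $e_{jn}$ with $\ell_{jn}\le r$. Consider the norm of $(I-F_r)T$ from $\HH^s(\CC)$ to $\HH^{s+1}(\CC)$ as $r\to\infty$. It tends to zero for $s=-\frac12$, and it stays bounded for every $s$. Interpolation between the exponents $-\frac12$ and $2s+\frac12$ shows that it tends to zero for every $s$. Hence $T$ is compact.
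\end{proof}

Fix a positive function $\gamma\in C^\infty(\Gamma)$ that equals $c/\beta$ near the support of $\chi_1$.

\begin{corollary}\label{Scor}
For every $s\in\R$, the operator $S_\omega:\HH^s(\Gamma)\to\HH^{s+1}(\Gamma)$ is bounded. Between these spaces,
\[
[S_\omega,a]\equiv0\quad\text{for }a\in C^\infty(\Gamma),\qquad\chi_1\gamma^{-1}S_\omega\chi_1\equiv\chi_1S_0\chi_1 .
\]
\end{corollary}

\begin{proof}
Extend the coefficients smoothly across the edge, and apply Lemma~\ref{key} to $\mathbf S$, to $[\mathbf S,a]\in\mathcal A^{-2}$, and to
\[
P=\chi_1\Big(\gamma^{-1}\mathbf S-\tfrac12(1-\partial_x^2-\partial_y^2)^{-1/2}\beta\Big)\chi_1 .
\]
Since $\beta/\omega=x^{-1/2}$, we have $P_\omega=\chi_1(\gamma^{-1}S_\omega-S_0)\chi_1$. By Lemma~\ref{coord}, $|\bxi|_\Gamma=|\bxi|/c$ for $x\ge0$. The principal symbol of $P$ over $\Gamma$ is thus $\chi_1^2(c/\gamma-\beta)/(2|\bxi|)=0$.
\end{proof}

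\subsection{The operator $N_\omega$}

We reduce $N_\omega$ to $S_\omega$ by means of the differential operator
\[
D=\operatorname{div}_\Gamma\,\rho\,\nabla_\Gamma=\rho\Delta_\Gamma+\nabla_\Gamma\rho\cdot\nabla_\Gamma .
\]

\begin{lemma}\label{D}
For $s>-\frac12$, the operator $D:\HH^{s+2}(\Gamma)\to\HH^s(\Gamma)$ is bounded. Between these spaces,
\[
[D,a]\equiv0\quad\text{for }a\in C^\infty(\Gamma),\qquad\chi\gamma^2D\equiv\chi D_0 .
\]
\end{lemma}

\begin{proof}
In the collar, $D=c^{-2}(\partial_x\,\beta^2x\,\partial_x+\partial_y\,\beta^2x\,\partial_y)$. Hence $\chi(\gamma^2D-D_0)$ has the form $\rho V+b$, with $V$ a smooth vector field and $b$ a smooth function. The same is true of $[D,a]$. By Corollary~\ref{spaces}, operators of this form map $\HH^{s+2}(\Gamma)$ boundedly into $\HH^{s+1}(\Gamma)$, and thus compactly into $\HH^s(\Gamma)$. Boundedness of $\chi D$ now follows from Lemma~\ref{J0bounded}. The remaining part $(1-\chi)D$ is a second-order operator supported in the interior.
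\end{proof}

\begin{lemma}\label{Nfact}
We have $N_\omega=DS_\omega+R$, where $R$ is bounded on $\HH^s(\Gamma)$ for every $s\in\R$. In particular, $N_\omega:\HH^{s+1}(\Gamma)\to\HH^s(\Gamma)$ is bounded for $s>-\frac12$.
\end{lemma}

\begin{proof}
Put $P_i=[\mathbf S,V_i]\in\mathcal A^{-1}$. By~\eqref{maue},
\[
\mathbf N-\Delta_\Gamma\mathbf S-\sum_iV_iP_i\in\mathcal A^{-1}.
\]
By Lemma~\ref{symbol}, the commutator $[\mathbf N,\rho]\in\mathcal A^0$ has principal symbol
\[
\frac1i\,\partial_{\bxi}\Big(-\frac{|\bxi|_\Gamma}2\Big)\cdot d\rho=\frac{i\langle\bxi,d\rho\rangle_\Gamma}{2|\bxi|_\Gamma}.
\]
This is also the principal symbol of $\nabla_\Gamma\rho\cdot\nabla_\Gamma\mathbf S\in\mathcal A^0$. Therefore
\[
\mathbf N\rho=\rho\mathbf N+[\mathbf N,\rho]=D\,\mathbf S+\sum_i\rho V_iP_i+P',\qquad P'\in\mathcal A^{-1}.
\]
Apply this identity to the distribution $u/\omega$ on $\Gamma_c$, and restrict to the interior of $\Gamma$. This gives the stated formula with $R=\sum_i\rho V_i(P_i)_\omega+P'_\omega$. The bound on $R$ follows from Lemma~\ref{key} and Corollary~\ref{spaces}(ii). The bound on $N_\omega$ then follows from Corollary~\ref{Scor} and Lemma~\ref{D}.
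\end{proof}

\begin{lemma}\label{inj}
For $s>-\frac12$, the operator $S_\omega$ is injective on $\HH^s(\Gamma)$, and $N_\omega$ is injective on $\HH^{s+1}(\Gamma)$.
\end{lemma}

\begin{proof}
By~\eqref{link}, the maps $u\mapsto u/\omega$ and $v\mapsto\omega v$ extend to bounded maps $\HH^s(\Gamma)\to\tilde H^{-1/2}(\Gamma)$ and $\HH^{s+1}(\Gamma)\to\tilde H^{1/2}(\Gamma)$. The first is injective by~\eqref{link}. The second is injective because $\HH^{s+1}(\Gamma)\subset L^2(\Gamma,dS/\omega)$. By density, the identities $S_\omega u=\mathbf S[u/\omega]$ and $N_\omega v=\mathbf N[\omega v]$ remain valid as identities of distributions in the interior of $\Gamma$. The result follows from~\eqref{unique}.
\end{proof}

\section{Generalized Calder\'on Formula: Proof of Theorem~\ref{main}}\label{sec5}

\begin{proof}
Let $s>-\frac12$ and $T=N_\omega S_\omega$. By Corollary~\ref{Scor} and Lemma~\ref{Nfact}, $T$ is bounded on $\HH^s(\Gamma)$, and $T\equiv DS_\omega^2$. By Corollary~\ref{Scor} and Lemma~\ref{D}, smooth functions may be moved across each factor of $DS_\omega^2$ at the cost of a compact operator. We use this fact without further mention.

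\smallskip
\emph{Part (ii).} The function $\phi=1-\chi^2$ is supported in the interior of $\Gamma$. Let $\phi_1$ be a smooth function, also supported in the interior, that equals one near $\operatorname{supp}\phi$. Then $\phi T\equiv\phi D(\phi_1S_\omega\phi_1)^2$. The right-hand side is an interior pseudodifferential operator of order zero, with principal symbol
\[
-\phi\,\rho\,|\bxi|_\Gamma^2\,(2\omega|\bxi|_\Gamma)^{-2}=-\phi/4 .
\]
Hence
\begin{equation}\label{interior}
(1-\chi^2)T\equiv-\tfrac14(1-\chi^2).
\end{equation}
Near the edge, Corollary~\ref{Scor} and Lemma~\ref{D} give
\[
\chi^2T\equiv\chi\gamma^2D\,\big(\chi_1\gamma^{-1}S_\omega\chi_1\big)^2\chi\equiv\chi D_0\,(\chi_1S_0\chi_1)^2\chi=\chi D_0S_0\,\chi_1^2\,S_0\chi .
\]
The convolution kernel of $\frac12(1-\partial_x^2-\partial_y^2)^{-1/2}$ is the $y$-periodization of $e^{-r}/(4\pi r)$ for $d=3$, and it is $K_0(r)/(2\pi)$ for $d=2$. It is smooth off the diagonal, and it decays exponentially together with all derivatives. Since $1-\chi_1^2$ and $\chi$ have disjoint supports, $(1-\chi_1^2)S_0\chi$ maps $\HH^s(\Gamma)$ continuously into $\mathcal S$. The middle factor $\chi_1^2$ may thus be dropped, and Lemma~\ref{J0bounded} yields
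\begin{equation}\label{edge}
\chi^2T\equiv\chi D_0S_0^2\chi=\chi J_0\chi .
\end{equation}
Adding~\eqref{interior} and~\eqref{edge} gives~\eqref{calderon}. The operator $J$ is bicontinuous by Theorem~\ref{Jthm}(iv).

\smallskip
\emph{Part (i).} By (ii), $T$ is Fredholm of index zero. By Lemma~\ref{inj} it is injective, and hence bijective. So $N_\omega$ is surjective, and by Lemma~\ref{inj} it is bijective. It follows that $N_\omega$ and $S_\omega=N_\omega^{-1}T$ are bicontinuous.

\smallskip
\emph{Part (iii).} Compact perturbations preserve the essential spectrum and the index, so the statements on these follow from Theorem~\ref{Jthm}. In particular, $\Sigma_s$ lies in the spectrum of $T$. On the connected set $\mathbb C\setminus\Sigma_s$, the operator $T-\lambda$ is Fredholm, and it is invertible for large $|\lambda|$. By the analytic Fredholm theorem, the spectrum in this set consists of isolated eigenvalues of finite algebraic multiplicity.

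Let $\lambda\notin\Sigma_s$ and $s'>s$. Since $\Sigma_{s'}\subset\Sigma_s$, the operator $T-\lambda$ has index zero on both $\HH^s(\Gamma)$ and $\HH^{s'}(\Gamma)$. By density, the functionals on $\HH^s(\Gamma)$ that annihilate its range restrict injectively to functionals on $\HH^{s'}(\Gamma)$ with the same property. Hence
\[
\dim\ker_{\HH^s}(T-\lambda)=\dim\operatorname{coker}_{\HH^s}(T-\lambda)\le\dim\operatorname{coker}_{\HH^{s'}}(T-\lambda)=\dim\ker_{\HH^{s'}}(T-\lambda).
\]
The two kernels therefore coincide, and the eigenfunctions lie in $\bigcap_{s'}\HH^{s'}(\Gamma)=C^\infty(\Gamma)$.

\smallskip
\emph{Part (iv).} With $a$ as in Theorem~\ref{Jthm}(iii), we have $T\equiv aTa^{-1}\equiv aJa^{-1}$ on $\HH^0(\Gamma)$. Take $K'=T-aJa^{-1}$.

\smallskip
\emph{Sharpness.} Suppose that $T$, which maps $C^\infty(\Gamma)$ to itself, extends boundedly to $\HH^{s_0}(\Gamma)$ for some $s_0\le-\frac12$. With the maps~\eqref{retract}, the operator $ETE'$ is then bounded on $X^{s_0}$ and on $X^0$. By interpolation, its norm on $X^s$ is at most a constant $C$ independent of $s\in[s_0,0]$. Since $T^n=E'(ETE')^nE$, the spectral radius of $T$ on $\HH^s(\Gamma)$ is at most $C$. By (iii), however, this radius is at least $\frac14+\frac1{4s+2}$ for $s>-\frac12$. Letting $s\downarrow-\frac12$ gives a contradiction.
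\end{proof}

\appendix

\section{Proof of Lemma~\ref{coord}}\label{appA}

For $d=2$, take $x$ to be the arclength measured from an endpoint. For $d=3$, consider a smooth annular strip in $\Gamma$ along one component of the edge. Let $x$ solve $\Delta_\Gamma x=0$ in the strip, with $x=0$ on the edge and $x=1$ on the other boundary curve. This function is smooth up to the boundary and positive inside. By Hopf's lemma, $dx\ne0$ on the edge.

The form $*dx$ is closed, and its restriction to the edge vanishes nowhere. After multiplying $x$ by a positive constant, we may assume that its period is $\pm2\pi$. Then $*dx=dy$ for a smooth function $y$ with values in $\R/2\pi\mathbb Z$. The map $(x,y)$ is a local diffeomorphism along the edge, and it maps the edge bijectively onto $\{0\}\times\R/2\pi\mathbb Z$. Extended smoothly across the edge, it is therefore a coordinate system in a neighborhood of the edge. For $x\ge0$, the forms $dx$ and $dy$ are orthogonal and have equal length, which gives the stated form of the metric.\qed

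\section{Proof of Lemma~\ref{symbol}}\label{appB}

Let $\mathbf r(\mathbf x)$ be a local parametrization of $\Gamma_c$, and put $\mathbf v=\mathbf x-\mathbf x'$. For $d=3$, the functions $\cos kr$ and $r^{-1}\sin kr$ are smooth functions of $r^2$. Up to a smooth term, the kernel of $\mathbf S$ is thus a smooth function times $|\mathbf r(\mathbf x)-\mathbf r(\mathbf x-\mathbf v)|^{-1}$. Let $Q_{\mathbf x}$ be the first fundamental form. Taylor's formula expands this kernel into terms
\[
b(\mathbf x,\mathbf v)\,Q_{\mathbf x}(\mathbf v)^{-m-1/2},
\]
where $b$ is a homogeneous polynomial in $\mathbf v$ of degree $2m+l$, with $l\ge0$. Such a term has degree $l-1$ and parity $(-1)^l$ in $\mathbf v$. For $d=2$, the kernel is a smooth function times $\ln|v|$, plus a smooth function. The corresponding terms $b(x)v^l\ln|v|$ again have parity $(-1)^l$.

An operator whose kernel has such an expansion is a classical pseudodifferential operator, and for $\bxi\ne0$ the homogeneous terms of its symbol are the Fourier transforms in $\mathbf v$ of the terms of the expansion~\cite[Ch.~7]{HW}. The $l$-th term of the symbol thus has degree $-1-l$ and parity $(-1)^l$, as Definition~\ref{class} requires. The leading term is the one for a flat surface, $1/(2|\bxi|_\Gamma)$. The assertions on $\mathbf N$ follow from~\eqref{maue}.\qed

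\end{document}
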